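\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

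\begin{document}

\begin{center}
{\Large\bfseries Level Decompositions for Complements of\\[2mm] Hyperplane Arrangements}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Wang, Yang, and Zhao proved that the generating functions for level-$\ell$ regions of a symmetric deformation of the braid arrangement satisfy $F_\ell=F_1^\ell$. We show that this identity counts connected components in the case $d=1$ of a decomposition that exists for all $d\ge1$. For any real arrangement $\A$, we assign a level to each point of the complement of $\A\otimes\R^d$. We determine the equivariant homotopy type of each level set, and prove that the level sets give the graded pieces of a filtration of the integral homology. For $d=2$, taking Betti numbers recovers the known expansions of the characteristic polynomial by levels. For Catalan-type arrangements we obtain a stable splitting of the unordered complement that depends only on $F_1$ and $d$. For all symmetric deformations we express the symmetric group character of every graded piece, for $d=2$, in terms of $F_1$. Finally, we construct the filtration on the Orlik--Solomon algebra of an arbitrary geometric semilattice, together with a level statistic on its no-broken-circuit sets. This answers a question of Southerland, Southern, and Zhou.
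\end{abstract}

\noindent
\textbf{2020 Mathematics Subject Classification.} Primary 52C35; Secondary 05B35, 05E18, 55R80.\\[7pt]
\textbf{Keywords.} region level; deformation of the braid arrangement; configuration space; stable splitting; Orlik--Solomon algebra; geometric semilattice.

\section{Introduction}

Let $\A$ be a finite arrangement of affine hyperplanes in $\R^n$. Write $L(\A)$ for its intersection poset, $\chi(\A,t)$ for its characteristic polynomial, and $r(\A)$ for its number of regions. The \emph{level} of a region $R$ is the dimension of its recession cone
\[
\Rec(R)=\{v\in\R^n:R+v\subseteq R\}.
\]
Equivalent forms of this statistic were introduced by Ehrenborg~\cite{Ehr}, Zaslavsky~\cite{Zas03}, and Armstrong and Rhoades~\cite{AR}. We denote the set of regions of level $\ell$ by $R_\ell(\A)$ and its size by $r_\ell(\A)$.

A finite nonempty set $A\subseteq\R_{\ge0}$ determines the symmetric deformation $\A_n^A$ of the braid arrangement, with hyperplanes $x_i-x_j=\pm a$ for $a\in A$ and $1\le i<j\le n$. It is of \emph{Catalan type} if $0\in A$, and of \emph{semiorder type} otherwise. Put $F^A_\ell(x)=\sum_{n\ge1}r_\ell(\A_n^A)x^n/n!$. Chen, Wang, Yang, and Zhao~\cite{CWYZ} proved that
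\begin{equation}\label{source}
F^A_\ell(x)=F^A_1(x)^\ell,\qquad
\chi(\A_n^A,t)=\sum_{\ell=1}^n(-1)^{n-\ell}r_\ell(\A_n^A)\binom t\ell .
\end{equation}

Both identities have extensions to all arrangements. Let $\underline H$ be the linear hyperplane parallel to $H$, and let $\uA=\{\underline H:H\in\A\}$ be the \emph{centralization} of $\A$. For a linear subspace $V$, put
\[
\A_V=\{H\in\A:V\subseteq\underline H\},\qquad
\uA^V=\{\underline H\cap V:H\in\A\setminus\A_V\}.
\]
Then, with $V$ ranging over $L(\uA)$,
\begin{equation}\label{known}
r_\ell(\A)=\sum_{\dim V=\ell}r(\uA^V)\,r_\ell(\A_V),\qquad
\chi(\A,t)=\sum_V\chi(\uA^V,t)\,\chi(\A_V,1).
\end{equation}
The first formula is due to Zaslavsky~\cite{Zas03}, and the second to Southerland, Southern, and Zhou~\cite{SSZ}.

We strengthen these numerical identities to a decomposition of spaces. For $d\ge1$, write the points of $(\R^n)^d$ as $z=(x,y)$ with $x\in\R^n$ and $y\in(\R^n)^{d-1}$, and set
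\[
M_d(\A)=(\R^n)^d\setminus\bigcup_{H\in\A}H\times\underline H^{\,d-1}.
\]
Thus $M_1(\A)$ is the union of the regions, and $M_2(\A)$ is the complexified complement. Let $\A_y$ consist of the $H\in\A$ with $y\in\underline H^{\,d-1}$. A point $z=(x,y)$ lies in $M=M_d(\A)$ exactly when $x$ lies in a region $R(z)$ of $\A_y$. We define the \emph{level of $z$} to be the level of $R(z)$. Let $M^\ell$, $M^{\ge\ell}$, and $M^{>\ell}$ be the sets of points of level equal to, at least, and greater than $\ell$. Homology has integer coefficients throughout.

\begin{theorem}\label{main-1}
Let $\A$ be any arrangement in $\R^n$, let $d\ge1$ and $0\le\ell\le n$, and put $M=M_d(\A)$.
\begin{enumerate}
\item[(a)] The set $M^{\ge\ell}$ is open, and $M^\ell$ is a closed, possibly empty, submanifold of it of codimension $(d-1)(n-\ell)$. There is a homotopy equivalence
\[
M^\ell\simeq\bigsqcup_{V\in L(\uA),\ \dim V=\ell}M_d(\uA^V)\times R_\ell(\A_V),
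\]
where $R_\ell(\A_V)$ is a discrete set. It is an equivariant homotopy equivalence for any finite group of linear isometries preserving $\A$.
\item[(b)] The map $H_*(M^{\ge\ell})\to H_*(M)$ is injective, and
\[
\gr_\ell H_i(M):=H_i(M^{\ge\ell})/H_i(M^{>\ell})\cong H_{i-(d-1)(n-\ell)}(M^\ell).
\]
The group $\gr_\ell H_*(M)$ is free of rank $r_\ell(\A)$.
\end{enumerate}
\end{theorem}

Counting components for $d=1$ gives the first formula in~\eqref{known}, and comparing Betti numbers for $d=2$ gives the second. For a finite set $I$, let $\Conf_I(\R^d)$ be the space of injections $I\to\R^d$, and let $\A_I^A$ be the copy of $\A^A_{|I|}$ in $\R^I$. We write $\Conf_\ell$ when $I=[\ell]=\{1,\dots,\ell\}$. For symmetric deformations, part~(a) reads
\begin{equation}\label{typeA}
M_d(\A_n^A)^\ell\simeq\bigsqcup_{\pi}\Conf_\pi(\R^d)\times\prod_{I\in\pi}R_1(\A_I^A),
\end{equation}
where $\pi$ runs over the partitions of $[n]$ into $\ell$ blocks. Since $\Conf_\pi(\R)$ has $\ell!$ components, the case $d=1$ is the identity $F^A_\ell=(F^A_1)^\ell$.

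For Catalan-type arrangements the filtration splits stably, even after passing to the quotient by $\Sym_n$. Here $\Sym_k$ acts freely on $R_1(\A_k^A)$. Let $P_k$ be a wedge of $r_1(\A_k^A)/k!$ spheres of dimension $(d-1)(k-1)$, and let a subscript $+$ denote a disjoint base point.

\begin{theorem}\label{main-2}
If $0\in A$, then for all $d,n\ge1$ the space $\bigl(M_d(\A_n^A)/\Sym_n\bigr)_+$ is stably homotopy equivalent to
\[
\bigvee_{\ell=1}^n\ \Conf_\ell(\R^d)_+\wedge_{\Sym_\ell}
\Bigl(\bigvee_{\substack{n_1+\dots+n_\ell=n\\ n_1,\dots,n_\ell\ge1}}P_{n_1}\wedge\dots\wedge P_{n_\ell}\Bigr).
\]
\end{theorem}

For $d=2$, this quotient is the space of monic complex polynomials of degree $n$ in which no two of the $n$ roots differ by an element of $A$. Its homology, including torsion, is therefore determined by $F_1^A$. The summands are pieces of the extended powers in Snaith's splitting~\cite{Sna}, whose homology over any field was computed by Cohen~\cite{CLM}.

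We next give the characters of the graded pieces for every $A$. If $\sigma\in\Sym_n$ has $c_k(\sigma)$ cycles of length $k$, write $p_\sigma=\prod_kp_k^{c_k(\sigma)}$, and define
\[
Z^A=1+\sum_{n\ge1}\sum_{\sigma\in\Sym_n}\frac{p_\sigma}{n!}
\sum_{\ell,i}(-1)^iu^\ell t^{n-i}\tr\bigl(\sigma\mid\gr_\ell H_i(M_2(\A_n^A))\bigr).
\]
Let $\nu_k(t)$ be the necklace polynomials, determined by $t^k=\sum_{j\mid k}j\,\nu_j(t)$.

\begin{theorem}\label{main-3}
For every finite nonempty $A\subseteq\R_{\ge0}$,
\[
Z^A=\prod_{k\ge1}\bigl(1-u^kF_1^A(-\xi_k)\bigr)^{\nu_k(t)},
\qquad
\xi_k=\begin{cases}p_k,&0\in A,\\ \sum_{j\ge1}p_{jk}/j,&0\notin A.\end{cases}
\]
If $0\in A$ and $A^*=A\setminus\{0\}\ne\emptyset$, then $Z^{A^*}$ is obtained from $Z^A$ by the substitution $p_k\mapsto\exp\bigl(\sum_{j\ge1}p_{jk}/j\bigr)-1$.
\end{theorem}

Setting $p_1=x$ and all other $p_k$ to zero retains only the identity permutations, and gives $(1-uF_1^A(-x))^t$. The further specializations $t=-1$ and $u=1$ yield the two identities~\eqref{source}. In the same way, the last assertion specializes to the Stirling convolution of~\cite{CWYZ}.

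The first formula in~\eqref{known} makes sense for any finite geometric semilattice $L$. Southerland, Southern, and Zhou~\cite{SSZ} construct a centralization $\underline L$, with upper intervals $\underline L^F$ and localizations $L_F$, and define
\begin{equation}\label{abstract-level}
r_\ell(L)=\sum_{F\in\underline L,\ \crk F=\ell}|\chi(\underline L^F,-1)|\,|\chi(L_F,1)|,
\end{equation}
where $\crk$ denotes corank. Since $L$ has no regions, they ask for a combinatorial, geometric, or algebraic interpretation of these numbers~\cite[Section~1]{SSZ}. Our answer uses the Orlik--Solomon algebra $\OS(L)$ over $\Z$ and an explicit subset of each no-broken-circuit (nbc) set, called its \emph{core}; see Section~\ref{sec-6}.

\begin{theorem}\label{main-4}
Let $L$ be a finite geometric semilattice of rank $\rho$. There is a canonical chain of graded ideals $0=J_{-1}(L)\subseteq J_0(L)\subseteq\dots\subseteq J_\rho(L)=\OS(L)$ with the following properties.
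\begin{enumerate}
\item[(a)] The group $J_0(L)$ is free of rank $|\chi(L,1)|$ and lies in degree $\rho$. Canonically,
\[
J_\ell(L)/J_{\ell-1}(L)\cong\bigoplus_{F\in\underline L,\ \crk F=\ell}\OS(\underline L^F)\otimes J_0(L_F).
\]
\item[(b)] The number $r_\ell(L)$ is the rank of $J_\ell(L)/J_{\ell-1}(L)$. For any ordering of the atoms, it is also the number of nbc sets of $L$ whose core has $\rho-\ell$ elements.
\item[(c)] If $L=L(\A)$ for an essential real arrangement $\A$, and $M=M_2(\A)$, then $J_\ell(L)$ is the kernel of the restriction $H^*(M)\to H^*(M^{>\ell})$.
\end{enumerate}
\end{theorem}

One construction underlies all four theorems. It places a point of the complement of $\A_V$ far out along $V$. For deformations of the braid arrangement, this replaces the points of a widely spaced configuration by clusters, as in an algebra over the little disks operad. The homology of the complement is freely generated in this way by classes dual to bounded regions (Proposition~\ref{free}).

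The earlier work on levels that we know of is enumerative. Chen, Fu, Wang, and Yang~\cite{CFWY} extended~\eqref{source} to nonsymmetric deformations. Zhang~\cite{Zha} proved binomial expansions for all nondegenerate deformations of types $A$ and $B$. Southerland, Southern, and Zhou~\cite{SSZ} treated exponential sequences and proved Zaslavsky's formula bijectively; their bijection is essentially the case $d=1$ of Theorem~\ref{main-1}(a). Chen, Fu, Liang, and Wang~\cite{CFLiangW} passed from regions to faces, starting from Zaslavsky's face formula, which is the case $d=1$ applied to the restrictions of $\A$ to its flats. Further identities and level counts appear in~\cite{CFLiW,CLW}.

On the topological side, sorting points by the region $R(z)$ is familiar from the work of Salvetti~\cite{Sal} and of Bj\"orner and Ziegler~\cite{BZ}. The closest construction to ours is that of Ito and Yoshinaga~\cite{IY}, who sort these regions by a generic flag and so partition $M_2(\A)$ into contractible pieces. Our pieces involve no choices, which is what allows Theorems~\ref{main-2} and~\ref{main-3}. The bottom step $J_0$ is closely related to the forms without residues at infinity studied by Pfister~\cite{Pfi}. The maps defining $J_\ell$ are restriction--contraction maps of the kind that make Orlik--Solomon algebras a cooperad; see Coron~\cite{Cor}. The core is modeled on the decomposition of matroid bases of Etienne and Las Vergnas~\cite{EL}.

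Sections~\ref{sec-2} and~\ref{sec-3} establish the two parts of Theorem~\ref{main-1}. We apply them to symmetric deformations in Sections~\ref{sec-4} and~\ref{sec-5}, which contain the proofs of Theorems~\ref{main-2} and~\ref{main-3}. Theorem~\ref{main-4} is proved in Section~\ref{sec-6}.

\section{Level decompositions via recession cones}\label{sec-2}

This section is devoted to Theorem~\ref{main-1}(a). Write each hyperplane as $H=\{\alpha_H(x)=a_H\}$, where $\alpha_H$ is a linear form of norm one. We apply $\alpha_H$ to tuples of vectors componentwise, and put
\[
f_H(x,y)=\bigl(\alpha_H(x)-a_H,\ \alpha_H(y)\bigr)\in\R^d .
\]
Then $M=M_d(\A)$ is the set on which no $f_H$ vanishes.

\subsection{The level sets}

Let $R$ be a region of an arrangement $\Cc$, and let $\varepsilon_H$ be the sign of $\alpha_H-a_H$ on $R$. Then
\[
\Rec(R)=\{v:\varepsilon_H\alpha_H(v)\ge0\text{ for all }H\in\Cc\}.
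\]
Let $W=W(R)$ be the span of this cone. The span of a polyhedral cone is cut out by those defining inequalities that hold with equality on the whole cone. Hence $W\in L(\underline{\Cc})$, and the relative interior of $\Rec(R)$ is the nonempty convex set
\begin{equation}\label{relint}
\{v\in W:\varepsilon_H\alpha_H(v)>0\text{ for all }H\in\Cc\setminus\Cc_W\}.
\end{equation}
The next observation is implicit in~\cite[Section~4]{SSZ}.

\begin{lemma}\label{push}
Let $V$ be a linear subspace, and let $R'$ be the region of $\Cc_V$ containing $R$. If some $v\in V$ satisfies $\varepsilon_H\alpha_H(v)>0$ for all $H\in\Cc\setminus\Cc_V$, then $W(R)=W(R')$.
\end{lemma}

\begin{proof}
We have $v\in\Rec(R)\subseteq\Rec(R')$. If $u\in\Rec(R')$, then $u+sv\in\Rec(R)$ for large $s$, so $u\in W(R)$.
\end{proof}

A \emph{type} is a pair $(V,B)$ with $V\in L(\uA)$ and $B\in R_{\dim V}(\A_V)$. The condition on the region $B$ says that $\Rec(B)=V$, or equivalently that $B\cap V^\perp$ is bounded.

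For $z=(x,y)\in M$, put $V=W(R(z))$. Each component of $y$ lies in $\Rec(R(z))$, so $y\in V^{d-1}$ and $\A_V\subseteq\A_y$. Let $B$ be the region of $\A_V$ containing $x$. By~\eqref{relint} and Lemma~\ref{push}, $W(B)=V$. Thus $(V,B)$ is a type, which we call the type of $z$. Let $S_{V,B}$ be the set of points of this type.

\begin{lemma}\label{local}
Let $z\in S_{V,B}$ and $\ell=\dim V$. Then $z$ has a neighborhood that lies in $M^{\ge\ell}$ and in which the sets $M^\ell$, $S_{V,B}$, and $\R^n\times V^{d-1}$ coincide.
\end{lemma}

\begin{proof}
If $\tilde z=(\tilde x,\tilde y)$ is close to $z=(x,y)$, then $\A_{\tilde y}\subseteq\A_y$ and $\tilde x\in R(z)$. Hence $R(z)\subseteq R(\tilde z)$ and $V\subseteq W(R(\tilde z))$, so $\tilde z\in M^{\ge\ell}$. If $\tilde z\in M^\ell$, then $W(R(\tilde z))=V$, and therefore $\tilde y\in V^{d-1}$. If $\tilde y\in V^{d-1}$, then $\A_V\subseteq\A_{\tilde y}$. This gives $R(\tilde z)\subseteq B$ and $W(R(\tilde z))\subseteq V$, so $\tilde z\in S_{V,B}$. Finally, $S_{V,B}\subseteq M^\ell$.
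\end{proof}

\subsection{The homotopy type of a level set}

Fix $V\in L(\uA)$ of dimension $\ell$. Let $\A_V^\perp=\{H\cap V^\perp:H\in\A_V\}$, an essential arrangement in $V^\perp$, and put
\[
K_V=M_d(\uA^V)\subseteq V^d,\qquad X_V=M_d(\A_V^\perp)\subseteq(V^\perp)^d .
\]
We identify $(v,w)\in K_V\times X_V$ with $v+w\in(\R^n)^d$, and write $v=(v_1,v')$ and $w=(w_1,w')$. The points of level zero in $X_V$ form the disjoint convex sets
\[
B_0=(B\cap V^\perp)\times\{0\},\qquad B\in R_\ell(\A_V).
\]
Using the Euclidean norm on $\R^d$, define the open set
\[
N_V=\{v+w\in K_V\times X_V:\|\alpha_H(v)\|>\|f_H(w)\|\text{ for all }H\in\A\setminus\A_V\}.
\]
Since $f_H(v+w)=\alpha_H(v)+f_H(w)$, we have $N_V\subseteq M$. The \emph{insertion map} is
\[
\gamma_V\colon K_V\times X_V\to N_V,\qquad
\gamma_V(v,w)=Tv+w,\quad T=1+\sum_{H\in\A\setminus\A_V}\frac{\|f_H(w)\|}{\|\alpha_H(v)\|}.
\]
The homotopy
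\begin{equation}\label{scale}
(1-s+sT)v+w,\qquad 0\le s\le1,
\end{equation}
preserves both $K_V\times X_V$ and $N_V$, and it fixes the coordinate $w$. Thus $\gamma_V$ is homotopy inverse to the inclusion $N_V\subseteq K_V\times X_V$. The same holds when $w$ is confined to any subset of $X_V$.

\begin{lemma}\label{insert}
Let $z=(x,y)=v+w\in N_V$.
\begin{enumerate}
\item[(1)] For $H\in\A_y\setminus\A_V$, we have $(\alpha_H(x)-a_H)\,\alpha_H(v_1)>0$.
\item[(2)] The level of $z$ is $\ell$ plus the level of $w$ in $X_V$. If $w\in B_0$, then $z\in S_{V,B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H$ as in (1), $\alpha_H(v')=-\alpha_H(w')$. The inequality defining $N_V$ therefore reduces to $|\alpha_H(v_1)|>|\alpha_H(w_1)-a_H|$. Since $x=v_1+w_1$, this proves (1).

By (1), Lemma~\ref{push} applies to the region $R(z)$ of $\A_y$ and the vector $v_1\in V$. We have $\A_y\cap\A_V=(\A_V)_{w'}$, and the region of this arrangement containing $x$ is $V+R(w)$. Here $R(w)\subseteq V^\perp$ is formed with respect to $\A_V^\perp$. Hence $W(R(z))=V\oplus W(R(w))$, which proves (2).
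\end{proof}

Consequently $N_V\subseteq M^{\ge\ell}$, and $N_V\cap M^\ell$ is the disjoint union of the sets
\[
N_{V,B}=\{v+w\in N_V:w\in B_0\}\subseteq S_{V,B}.
\]
To compare $S_{V,B}$ with $K_V$, we record a recession direction along with each point. Let
\[
E_{V,B}=\bigl\{(x,u,y)\in B\times V\times V^{d-1}:
(\alpha_H(x)-a_H)\,\alpha_H(u)>0\text{ for all }H\in\A_y\setminus\A_V\bigr\}.
\]

\begin{prop}\label{equiv}
The maps $\phi(x,u,y)=(x,y)$ and $\psi(x,u,y)=(u,y)$ are homotopy equivalences
\[
S_{V,B}\xleftarrow{\ \phi\ }E_{V,B}\xrightarrow{\ \psi\ }K_V .
\]
The inclusion $N_{V,B}\subseteq S_{V,B}$ is also a homotopy equivalence.
\end{prop}

\begin{proof}
For each $H\notin\A_V$, the definition of $E_{V,B}$ requires that either $\alpha_H(y)\ne0$ or a strict inequality holds. So $E_{V,B}$ is open in $\R^n\times V^d$.

By Lemma~\ref{push}, $\phi$ takes values in $S_{V,B}$. By~\eqref{relint}, its fiber over $z\in S_{V,B}$ is the relative interior of $\Rec(R(z))$, which is nonempty and convex. The map $\psi$ takes values in $K_V$, because $\alpha_H(u)$ and $\alpha_H(y)$ cannot both vanish for $H\notin\A_V$. Its fiber over $(u,y)\in K_V$ is convex, and it contains $x=b+su$ for any $b\in B$ and all large $s$.

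Each map is thus the projection onto a manifold from an open subset of its product with a vector space, with nonempty convex fibers. Such a projection has constant local sections. A partition of unity combines them into a global section, and the straight-line homotopy in the fibers is a deformation retraction onto that section. Hence $\phi$ and $\psi$ are homotopy equivalences.

By Lemma~\ref{insert}(1), the formula $j(v+w)=(v_1+w_1,v_1,v')$ defines a map $j\colon N_{V,B}\to E_{V,B}$. The composite $\psi j$ is the inclusion $N_{V,B}\subseteq K_V\times B_0$ followed by the projection to $K_V$. It is a homotopy equivalence by~\eqref{scale} and the convexity of $B_0$. Hence so are $j$ and the inclusion $\phi j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}(a)]
By Lemma~\ref{local}, all the sets $M^{\ge\ell}$ are open, so $M^\ell$ is closed in $M^{\ge\ell}$. The same lemma shows that $M^\ell$ is the topological disjoint union of the $S_{V,B}$ with $\dim V=\ell$, and that $S_{V,B}$ is open in $\R^n\times V^{d-1}$. Proposition~\ref{equiv} now gives the homotopy equivalence.

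A finite group of linear isometries preserving $\A$ permutes the types and acts on $\bigsqcup E_{V,B}$. The maps $\phi$ and $\psi$ are equivariant, and the group maps fibers to fibers linearly. Averaging a section over the group gives an equivariant section, and the straight-line homotopy is then equivariant as well.
\end{proof}

\begin{exam}
Let $\A$ consist of points $a_1<\dots<a_m$ of $\R$, and let $d=2$. The level-zero set is the union of the $m-1$ open intervals $(a_i,a_{i+1})$. The level-one set is $\mathbb C\setminus[a_1,a_m]$, which is homotopy equivalent to $M_2(\uA)=\mathbb C\setminus\{0\}$.
\end{exam}

\section{The level filtration in homology}\label{sec-3}

We turn to Theorem~\ref{main-1}(b). We need the following standard consequence of the results of Goresky and MacPherson~\cite[Part~III]{GM} and of Ziegler and \v Zivaljevi\'c~\cite{ZZ} on subspace arrangements. The value of the total rank is Zaslavsky's theorem~\cite{Zas75}.

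\begin{theorem}[\cite{GM,ZZ,Zas75}]\label{GMZZ}
For every real arrangement $\A$ and every $d\ge1$, the space $M_d(\A)_+$ is stably a wedge of spheres, with $|\mu(\R^n,X)|$ spheres of dimension $(d-1)\operatorname{codim}X$ for each $X\in L(\A)$. In particular, $H_*(M_d(\A))$ is free of total rank $r(\A)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-1}(b)]
The normal bundle of $S_{V,B}$ is trivial, with fiber $(V^\perp)^{d-1}$. Let $\mathfrak o_V\cong\Z$ be the orientation module of this vector space. The Thom isomorphism and part~(a) give equivariant isomorphisms
\begin{equation}\label{thom}
H_i(M^{\ge\ell},M^{>\ell})\cong\bigoplus_{(V,B)}H_{i-e}(S_{V,B})\otimes\mathfrak o_V
\cong\bigoplus_{(V,B)}H_{i-e}(K_V)\otimes\mathfrak o_V,
\end{equation}
where $e=(d-1)(n-\ell)$ and the sums run over types with $\dim V=\ell$. By Theorem~\ref{GMZZ}, the relative homology is free of total rank $\sum_{(V,B)}r(\uA^V)$. By part~(a) for $d=1$, this number is $r_\ell(\A)$.

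Let $\partial_\ell$ be the connecting homomorphism of the pair, summed over all degrees. The long exact sequence gives
\[
\rk H_*(M^{\ge\ell})=\rk H_*(M^{>\ell})+r_\ell(\A)-2\rk\partial_\ell .
\]
Summing over $\ell$ and using $\rk H_*(M)=r(\A)$, we find that every $\partial_\ell$ has rank zero. Now argue by downward induction, starting from $M^{>n}=\emptyset$. If $H_*(M^{>\ell})$ is free, then $\partial_\ell=0$, so the sequence
\[
0\to H_*(M^{>\ell})\to H_*(M^{\ge\ell})\to H_*(M^{\ge\ell},M^{>\ell})\to0
\]
is exact, and $H_*(M^{\ge\ell})$ is free. These sequences and~\eqref{thom} prove~(b).
\end{proof}

Let $(V,B)$ be a type, with $\ell$ and $e$ as above. Call $\zeta\in H_e(X_V)$ \emph{dual to $B$} if its intersection number with the closed submanifold $B_0$ is $\pm1$, and its intersection number with every other component of the level-zero set is $0$. These numbers are the coordinates of the image of $\zeta$ in $H_e(X_V,X_V^{>0})$. By Theorem~\ref{main-1}(b) for $\A_V^\perp$, the group $H_e(X_V)$ surjects onto this relative group, so dual classes exist.

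\begin{prop}\label{free}
For each type $(V,B)$, choose any class $\zeta_{V,B}$ dual to $B$. Then the map
\[
\bigoplus_{(V,B)}H_*(K_V)\longrightarrow H_*(M),\qquad
c\longmapsto(\gamma_V)_*(c\times\zeta_{V,B}),
\]
is an isomorphism. It takes the sum of the terms with $\dim V\ge\ell$ onto $H_*(M^{\ge\ell})$.
\end{prop}

\begin{proof}
The terms with $\dim V=\ell$ map into $H_*(M^{\ge\ell})$, since $N_V\subseteq M^{\ge\ell}$. It suffices to show that their sum maps isomorphically onto $\gr_\ell H_*(M)$. This map is the composite
\[
\begin{aligned}
\bigoplus_{(V,B)}H_*(K_V)&\to\bigoplus_VH_*(K_V\times X_V,\,K_V\times X_V^{>0})\\
&\to\bigoplus_VH_*(N_V,\,N_V\cap M^{>\ell})\to H_*(M^{\ge\ell},M^{>\ell}).
\end{aligned}
\]
The first arrow is an isomorphism by the K\"unneth theorem, because the $\zeta_{V,B}$ map to a basis of $H_*(X_V,X_V^{>0})$. The second is an isomorphism by Lemma~\ref{insert}(2) and~\eqref{scale}. The Thom isomorphism is natural for the open inclusions $N_V\subseteq M^{\ge\ell}$. It therefore identifies the third arrow with the sum of the maps $H_*(N_{V,B})\to H_*(S_{V,B})$, which are isomorphisms by Proposition~\ref{equiv}.
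\end{proof}

\section{Stable splittings for Catalan-type arrangements}\label{sec-4}

Now let $\A=\A_n^A$. Its centralization is the braid arrangement. The flat $V_\pi$ attached to a partition $\pi$ of $[n]$ consists of the vectors that are constant on each block. Let $X(I)$ be the space $M_d$ of the arrangement induced by $\A_I^A$ on $\{x\in\R^I:\sum_ix_i=0\}$. For $V=V_\pi$,
\begin{equation}\label{blocks}
K_V=\Conf_\pi(\R^d),\qquad X_V=\prod_{I\in\pi}X(I),\qquad
R_{|\pi|}(\A_V)=\prod_{I\in\pi}R_1(\A_I^A).
\end{equation}
This gives~\eqref{typeA}.

\begin{proof}[Proof of Theorem~\ref{main-2}]
We use spectra with group actions in the Borel sense. Thus an equivariant map that is an equivalence of underlying spectra induces an equivalence on homotopy orbits. If $Y$ assigns a spectrum $Y(I)$ to each nonempty finite set, functorially in bijections, put
\[
C_n(Y)=\bigvee_\pi\ \Conf_\pi(\R^d)_+\wedge\bigwedge_{I\in\pi}Y(I),
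\]
where $\pi$ runs over all partitions of $[n]$. This is a spectrum with an action of $\Sym_n$, and it is functorial in $Y$. By~\eqref{blocks}, the insertion maps assemble to an equivariant map
\[
\gamma\colon C_n(\Sigma^\infty X_+)\to\Sigma^\infty M_d(\A_n^A)_+ .
\]

Index the spheres of $P_k$ by the regions $B\in R_1(\A_k^A)$ in the chamber $x_1>\dots>x_k$. Since $0\in A$, every level-one region is $\sigma B$ for a unique such $B$ and a unique $\sigma\in\Sym_k$. For each such $B$ choose a dual class $\zeta_B\in H_{(d-1)(k-1)}(X([k]))$. By Theorem~\ref{GMZZ}, every homology class of $X([k])$ is represented by a stable map from a sphere. We therefore obtain a map $\Sigma^\infty P_k\to\Sigma^\infty X([k])_+$ realizing the $\zeta_B$.

Let $O(I)$ be the set of linear orders on $I$, and put $Y(I)=\Sigma^\infty(O(I)_+\wedge P_{|I|})$. As $Y([k])$ is induced from the trivial subgroup of $\Sym_k$, our maps extend to a natural map $s\colon Y\to\Sigma^\infty X_+$. The spheres of $Y([k])$ correspond to all level-one regions. The sphere of $\sigma B$ is sent to the class $\sigma_*\zeta_B$, which is dual to $\sigma B$.

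Intersection numbers multiply, up to sign, under products. Hence a cross product of classes dual to the regions $B_I$, for $I\in\pi$, is dual to $\prod_IB_I$. It follows that $\gamma\circ C_n(s)$ induces on homology the isomorphism of Proposition~\ref{free}, up to signs. Both spectra are bounded below, so $\gamma\circ C_n(s)$ is an equivalence.

Finally, take homotopy orbits. Both sides are suspension spectra of spaces on which $\Sym_n$ acts freely away from the base point, so we may take ordinary orbits. The target gives $(M_d(\A_n^A)/\Sym_n)_+$. The part of the source with $\ell$ blocks comes from the space
\[
\Conf_\ell(\R^d)_+\wedge_{\Sym_\ell}\bigvee_{(I_1,\dots,I_\ell)}\ \bigwedge_{j=1}^\ell O(I_j)_+\wedge P_{|I_j|},
\]
where the wedge runs over ordered partitions of $[n]$. The group $\Sym_n$ acts simply transitively on the sequences of linearly ordered blocks of given sizes $n_1,\dots,n_\ell$. The orbit space is therefore the $\ell$th summand in the theorem.
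\end{proof}

\begin{exam}
Let $A=\{0,1\}$, $d=2$, and $n=4$. The quotient is the space of monic quartics with distinct roots, no two of which differ by $1$. By~\cite{CWYZ}, $r_1(\A_k^A)/k!=1,1,2,5$ for $k=1,2,3,4$. The summands of Theorem~\ref{main-2} have the following reduced homology.
\[
\begin{array}{c|c|cccc}
\text{block sizes}&\text{summand}&H_0&H_1&H_2&H_3\\ \hline
1,1,1,1&(\Conf_4(\mathbb C)/\Sym_4)_+&\Z&\Z&\Z/2&0\\
2,1,1&(\Conf_3(\mathbb C)/\Sym_2)_+\wedge S^1&0&\Z&\Z^2&\Z\\
2,2&\Sigma\,\mathbb{RP}^2&0&0&\Z/2&0\\
3,1&S^1_+\wedge P_3&0&0&\Z^2&\Z^2\\
4&P_4&0&0&0&\Z^5
\end{array}
\]
So the homology groups of this space of quartics are $\Z$, $\Z^2$, $\Z^4\oplus(\Z/2)^2$, and $\Z^8$.
\end{exam}

The equivariant splitting in the proof needs the hypothesis $0\in A$. For $A=\{1\}$ and $n=d=2$, the module $H_1(M)\cong\Z[\Sym_2]$ is indecomposable, while both $\gr_1H_1(M)$ and $\gr_2H_1(M)$ are nonzero.

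\section{Characters for Catalan- and semiorder-type arrangements}\label{sec-5}

In this section $d=2$, and $c(\sigma)$ denotes the number of cycles of $\sigma$. We begin with the cycle index of the level-one regions,
\[
G(p_1,p_2,\dots)=\sum_{n\ge1}\sum_{\sigma\in\Sym_n}\frac{p_\sigma}{n!}\,
\#\{R\in R_1(\A_n^A):\sigma R=R\}.
\]
The bijection used to compute it is that of Postnikov and Stanley~\cite[Section~7]{PS}.

\begin{lemma}\label{cycle-index}
We have $G(p_1,p_2,\dots)=F_1^A(\xi_1)$.
\end{lemma}

\begin{proof}
If $0\in A$, only the identity fixes a region, and $G=F_1^A(p_1)$. Suppose $0\notin A$. A region is fixed by $\sigma$ exactly when it meets the fixed space $U$ of $\sigma$, since by convexity we may average a point over its orbit. No hyperplane of $\A_n^A$ contains $U$, and the arrangement induced on $U\cong\R^{c(\sigma)}$ is $\A^A_{c(\sigma)}$. So $R\mapsto R\cap U$ is a bijection from the fixed regions to the regions of $\A^A_{c(\sigma)}$.

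Sort the coordinates of a point of $R$. If some gap between consecutive values exceeds $\max A$, the coordinates above it can be increased together without bound, so $R$ has level at least two. Otherwise all these differences stay below $\max A$ in absolute value throughout $R$, so $R$ has level one. This criterion depends only on the set of coordinate values, so the bijection matches the level-one regions on both sides. By the exponential formula,
\[
G=\sum_{n\ge1}\sum_{\sigma\in\Sym_n}\frac{p_\sigma}{n!}\,r_1(\A^A_{c(\sigma)})
=\sum_{c\ge1}\frac{r_1(\A_c^A)}{c!}\Bigl(\sum_{j\ge1}\frac{p_j}{j}\Bigr)^c=F_1^A(\xi_1).\qedhere
\]
\end{proof}

We use two classical formulas. The first is due to Lehrer~\cite{Leh}: for $\tau\in\Sym_\ell$,
\begin{equation}\label{lehrer}
\Lambda(\tau):=\sum_j(-1)^jt^{\ell-j}\tr\bigl(\tau\mid H_j(\Conf_\ell(\mathbb C))\bigr)
=\prod_kk^{c_k(\tau)}c_k(\tau)!\binom{\nu_k(t)}{c_k(\tau)}.
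\end{equation}
The second is the plethysm rule~\cite[Chapter~I, Appendix~A]{Mac}. By~\eqref{blocks}, a type of $\A_n^A$ is a partition of $[n]$ with a level-one region on each block. If $\sigma$ fixes a type, let $\bar\sigma$ be the induced permutation of its blocks. For any family $g$ of class functions on the symmetric groups, the rule states that
\begin{equation}\label{plethysm}
\sum_{n\ge1}\sum_{\sigma\in\Sym_n}\frac{p_\sigma}{n!}\sum_{\text{types fixed by }\sigma}g(\bar\sigma)
=\sum_{\ell\ge1}\sum_{\tau\in\Sym_\ell}\frac{g(\tau)}{\ell!}\prod_kG(p_k,p_{2k},\dots)^{c_k(\tau)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Only the types fixed by $\sigma$ contribute to its trace on~\eqref{thom}. On such a type $(V,B)$ with $\ell$ blocks, $\sigma$ acts on $K_V$ through $\bar\sigma$, and on $\mathfrak o_V$ by
\[
\det(\sigma\mid V^\perp)=\sgn(\sigma)\sgn(\bar\sigma)=(-1)^{n-\ell}(-1)^{c(\sigma)+c(\bar\sigma)}.
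\]
The degree shift $i=j+n-\ell$ contributes another factor $(-1)^{n-\ell}$, and $t^{n-i}=t^{\ell-j}$. So this type contributes
\[
\frac{(-1)^{c(\sigma)}p_\sigma}{n!}\,(-1)^{c(\bar\sigma)}u^\ell\Lambda(\bar\sigma)
\]
to $Z^A$. Apply~\eqref{plethysm} with $g(\tau)=(-1)^{c(\tau)}u^\ell\Lambda(\tau)$, and with every $p_j$ replaced by $-p_j$. By Lemma~\ref{cycle-index},
\[
Z^A=\sum_{\ell\ge0}\sum_{\tau\in\Sym_\ell}\frac{\Lambda(\tau)}{\ell!}\prod_ky_k^{c_k(\tau)},
\qquad y_k=-u^kF_1^A(-\xi_k).
\]
There are $\ell!/\prod_kk^{c_k}c_k!$ permutations with $c_k$ cycles of length $k$ for each $k$. Hence~\eqref{lehrer} gives
\[
Z^A=\prod_k\sum_{c\ge0}\binom{\nu_k(t)}{c}y_k^c=\prod_k(1+y_k)^{\nu_k(t)}.
\]
For the last assertion, we use the identity $F_1^{A^*}(x)=F_1^A(1-e^{-x})$, which is the case $\ell=1$ of~\cite[Theorem~1.3]{CWYZ}. It gives $F_1^{A^*}(-\xi)=F_1^A(-(e^\xi-1))$. Take $\xi=\sum_jp_{jk}/j$ in the $k$th factor.
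\end{proof}

\begin{exam}
Let $A=\{0,1,\dots,m\}$ with $m\ge1$, and let $\sigma$ have $c_k$ cycles of length $k$. Extracting the coefficient of $p_\sigma$ gives
\[
\sum_{\ell,i}(-1)^iu^\ell t^{n-i}\tr(\sigma\mid\gr_\ell H_i)
=\prod_{k:\,c_k>0}k^{c_k}\sum_{j=1}^{c_k}(-1)^{c_k-j}\,r_j(\A^A_{c_k})\,u^{kj}\binom{\nu_k(t)}{j}.
\]
By~\cite[Theorem~1.4]{CWYZ}, $r_j(\A_c^A)/c!$ is the Raney number $\frac{mj}{(m+1)c-j}\binom{(m+1)c-j}{c-j}$. So all these character values are explicit.
\end{exam}

\section{Level decompositions for geometric semilattices}\label{sec-6}

It remains to prove Theorem~\ref{main-4}. Identify the ordered atoms of $L$ with $[m]$. By Wachs and Walker~\cite{WW} (see also~\cite[Section~5]{SSZ}), $L$ determines a simple matroid $N$ on $\{0\}\cup[m]$, its cone, such that $L$ is the poset of flats of $N$ avoiding $0$. The centralization $\underline L$ is the lattice of flats of the loopless matroid $Q=N/0$, which has rank $\rho$. For a flat $F$ of $Q$, the interval $\underline L^F$ is the lattice of flats of $Q/F$, and $L_F$ is the semilattice with cone $N|(F\cup\{0\})$. We write $\overline S$ for closure in $Q$, and $S_{>h}=\{s\in S:s>h\}$.

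We recall some facts about a loopless matroid with ordered ground set~\cite{Bjo,OT}. A set $S$ is \emph{nbc} if no element $h$ of the ground set lies in the closure of $S_{>h}$. Such sets are independent, and counting them by size gives the unsigned coefficients of the characteristic polynomial. The Orlik--Solomon algebra is the exterior algebra on generators $e_h$, modulo the elements $\partial e_C$ for all circuits $C$. Here $\partial$ is the graded derivation with $\partial e_h=1$. In this algebra, $e_D$ and $\partial e_D$ vanish for every dependent set $D$, and the nbc monomials form a basis. The circuit relations express any other monomial $e_T$ as an integer combination of nbc monomials $e_{T'}$ for which the sum of the elements of $T'$ is smaller than that of $T$.

By definition $\OS(L)=\OS(N)/(e_0)$, and the nbc sets of $L$ are those of $N$ that avoid $0$. A set $S\subseteq[m]$ is nbc in $N$ exactly when $S\cup\{0\}$ is. Hence the nbc sets of $L$ index a basis of $\OS(L)$, and they are independent in $Q$. The nbc sets of $L_F$ are the nbc sets of $L$ contained in $F$.

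\subsection{The core of an nbc set}

Let $S$ be an nbc set of $L$. Call $K\subseteq S$ \emph{closed in $S$} if, for all $h\in[m]$,
\begin{equation}\label{closed}
h\in\overline{K\cup S_{>h}}\ \Longrightarrow\ h\in\overline K .
\end{equation}
Equivalently, $S\setminus K$ is an nbc set of $Q/\overline K$. In any matroid, closure commutes with intersection on the subsets of a fixed independent set. It follows from~\eqref{closed} that an intersection of closed subsets is closed. Since $S$ is closed in itself, it has a smallest closed subset. This is the \emph{core} $\kappa(S)$.

Let $\K(F)$ be the set of nbc sets $K$ of $L$ with $\kappa(K)=K$ and $\overline K=F$. The core of an nbc set contained in $F$ is the same in $L$ and in $L_F$.

\begin{prop}\label{core}
The map $(F,T,K)\mapsto T\cup K$ is a bijection from the triples with $F\in\underline L$, $T$ an nbc set of $Q/F$, and $K\in\K(F)$ to the nbc sets of $L$. The core of $T\cup K$ is $K$. Moreover, $|\K(F)|=|\chi(L_F,1)|$.
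\end{prop}

\begin{proof}
Suppose $K'\subseteq K\subseteq S$ and $K$ is closed in $S$. We claim that $K'$ is closed in $S$ if and only if it is closed in $K$. One direction holds because $K_{>h}\subseteq S_{>h}$. For the other, let $K'$ be closed in $K$, and let $h\in\overline{K'\cup S_{>h}}$. Then $h\in\overline K$, since $K$ is closed in $S$. So $h$ lies in the closure of $(K'\cup S_{>h})\cap K=K'\cup K_{>h}$, and hence in $\overline{K'}$.

By the claim, $\kappa(S)$ is the unique closed subset $K$ of $S$ with $\kappa(K)=K$. Thus every nbc set arises from exactly one triple, and $K$ is its core.

Conversely, take any triple and put $S=T\cup K$. Then $S$ is independent in $Q$, so $S\cup\{0\}$ is independent in $N$, and $0\notin\cl_N(S)$. Suppose $h\in\cl_N(S_{>h})$ for some $h\in[m]$. Then $h\in\overline{K\cup T_{>h}}$, and so $h\in F$, because $T$ is nbc in $Q/F$. Therefore
\[
h\in\cl_N(K\cup\{0\})\cap\cl_N(S_{>h})=\cl_N(K_{>h}),
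\]
which is impossible since $K$ is nbc. So $S$ is nbc, and the map is a bijection.

Finally, apply the bijection to $L_F$ and sum $(-1)^{|S|}$ over its nbc sets. This gives
\[
\chi(L_F,1)=\sum_{G\in\underline L,\ G\subseteq F}(-1)^{\rk G}\,|\K(G)|\,\chi\bigl((Q|F)/G,1\bigr).
\]
The characteristic polynomial of a nonempty matroid vanishes at $1$, so only the term $G=F$ remains.
\end{proof}

\begin{exam}
For three generic lines in the plane, the nbc sets are the seven proper subsets of $\{1,2,3\}$. The set $\{2,3\}$ is its own core, as one sees by taking $h=1$ in~\eqref{closed}. The other six have empty core. This matches the one region of level $0$ and the six regions of level $2$.
\end{exam}

\subsection{The filtration of the Orlik--Solomon algebra}

For $F\in\underline L$, define a homomorphism of graded-commutative algebras
\[
\Delta_F\colon\OS(L)\to\OS(Q/F)\otimes\OS(L_F),\qquad
e_h\mapsto\begin{cases}e_h\otimes1,&h\in[m]\setminus F,\\ 1\otimes e_h,&h\in F\cup\{0\}.\end{cases}
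\]
To see that it is well defined, split a circuit $C$ of $N$ into $C''=C\cap(F\cup\{0\})$ and $C'=C\setminus C''$. If $C'$ is empty, then $\partial e_C$ is a relation of $\OS(L_F)$. Otherwise $C'$ is dependent in $Q/F$, and the image $\pm\partial e_{C'}\otimes e_{C''}\pm e_{C'}\otimes\partial e_{C''}$ of $\partial e_C$ is zero.

For flats $G\subseteq F$, the same rule defines $\delta\colon\OS(Q/G)\to\OS(Q/F)\otimes\OS((Q|F)/G)$. Write $\Delta^F_G$ for the map $\Delta_G$ of the semilattice $L_F$. Checking on generators gives
\begin{equation}\label{coassoc}
(1\otimes\Delta^F_G)\,\Delta_F=(\delta\otimes1)\,\Delta_G .
\end{equation}
The ideals of Theorem~\ref{main-4} are
\[
J_\ell(L)=\bigcap_{\crk F>\ell}\ker\Delta_F .
\]
They do not depend on the ordering of the atoms. We have $J_\rho(L)=\OS(L)$, and $J_{-1}(L)=0$ because $\Delta_{[m]}$ is the identity.

Let $\eta_F\colon\OS(L_F)\to\Z^{\K(F)}$ record the coefficients of the monomials $e_K$, $K\in\K(F)$, in the nbc basis. We place its target in degree $\rk F$, and put $\Theta_F=(1\otimes\eta_F)\Delta_F$.

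\begin{lemma}\label{theta}
The map $\Theta=(\Theta_F)_F\colon\OS(L)\to\bigoplus_F\OS(Q/F)\otimes\Z^{\K(F)}$ is an isomorphism of graded groups. It takes $J_\ell(L)$ onto the sum of the terms with $\crk F\le\ell$.
\end{lemma}

\begin{proof}
The target has a basis indexed by the triples of Proposition~\ref{core}, and hence by the nbc sets of $L$. For an nbc set $S$,
\[
\Theta_F(e_S)=\pm e_{S\setminus F}\otimes\eta_F(e_{S\cap F}).
\]
The set $S\cap F$ is nbc, so this vanishes unless $S\cap F\in\K(F)$. Among such flats $F$, exactly one has $S\setminus F$ nbc in $Q/F$, by Proposition~\ref{core}. It contributes the basis element indexed by $S$, up to sign. For the others, expanding $e_{S\setminus F}$ in the nbc basis gives only basis elements indexed by sets with a smaller sum of elements than $S$. So the matrix of $\Theta$ is triangular with diagonal entries $\pm1$.

If $\omega\in J_\ell(L)$, then $\Theta_G\omega=0$ whenever $\crk G>\ell$. Conversely, assume these vanishings, and let $\crk F>\ell$. Let $\Theta^F=(\Theta_G^F)_G$ be the map $\Theta$ of $L_F$. For each flat $G\subseteq F$, equation~\eqref{coassoc} gives
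\[
(1\otimes\Theta^F_G)\,\Delta_F\omega=(\delta\otimes1)\,\Theta_G\omega=0.
\]
Since $\Theta^F$ is an isomorphism, $\Delta_F\omega=0$. Thus $\omega\in J_\ell(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-4}]
Lemma~\ref{theta}, applied to $L_F$ with $\ell=0$, shows that $\eta_F$ maps $J_0(L_F)$ isomorphically onto $\Z^{\K(F)}$. Together with Proposition~\ref{core}, the case $F=[m]$ gives the first assertion of~(a).

Let $\omega\in J_\ell(L)$ and $\crk F=\ell$. By~\eqref{coassoc}, $(1\otimes\Delta_G^F)\Delta_F\omega=0$ for all flats $G\subsetneq F$. Since $\OS(Q/F)$ is free, $\Delta_F\omega$ lies in $\OS(Q/F)\otimes J_0(L_F)$. So the maps $\Delta_F$ induce a canonical map
\[
J_\ell(L)/J_{\ell-1}(L)\to\bigoplus_{\crk F=\ell}\OS(Q/F)\otimes J_0(L_F).
\]
Its composite with the isomorphism $\bigoplus_F1\otimes\eta_F$ is an isomorphism by Lemma~\ref{theta}. This proves~(a). The matroid $Q/F$ has $|\chi(\underline L^F,-1)|$ nbc sets, so~(b) follows from~(a), Proposition~\ref{core}, and~\eqref{abstract-level}.

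For~(c), the flats $F$ of corank $k$ are the sets $\A_V$ with $V\in L(\uA)$ and $\dim V=k$. The Orlik--Solomon theorem~\cite[Chapter~5]{OT} identifies $\OS(L)$ with $H^*(M)$, by sending $e_H$ to the pullback under $f_H$ of the standard generator of $H^1(\mathbb C\setminus\{0\})$. Likewise,
\[
H^*(K_V\times X_V)=\OS(Q/F)\otimes\OS(L_F).
\]
If $H\in\A_V$, then $f_H(\gamma_V(v,w))=f_H(w)$. Otherwise $f_H(\gamma_V(v,w))=T\alpha_H(v)+f_H(w)$. The first term has the larger norm, so this map is homotopic in $\mathbb C\setminus\{0\}$ to $\alpha_H(v)$. Hence $\gamma_V^*=\Delta_F$.

By Proposition~\ref{free} and the inclusions $N_V\subseteq M^{\ge\dim V}$, the subgroup $H_*(M^{>\ell})$ is the sum of the images of the maps $(\gamma_V)_*$ with $\dim V>\ell$. All homology groups involved are free, so cohomology is dual to homology. A class therefore restricts to zero on $M^{>\ell}$ exactly when it is killed by all these $\gamma_V^*$, that is, when it lies in $J_\ell(L)$.
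\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR} D.~Armstrong and B.~Rhoades, The Shi arrangement and the Ish arrangement, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1509--1528.

\bibitem{Bjo} A.~Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid Applications}, Cambridge Univ. Press, 1992, 226--283.

\bibitem{BZ} A.~Bj\"orner and G.~M. Ziegler, Combinatorial stratification of complex arrangements, \emph{J. Amer. Math. Soc.} 5 (1992), 105--149.

\bibitem{CFLiW} Y.~Chen, H.~Fu, A.~Li, and S.~Wang, Convolution-type identity for characteristic polynomials of geometric semilattices, arXiv:2606.00599.

\bibitem{CFLiangW} Y.~Chen, H.~Fu, W.~Liang, and S.~Wang, Level of faces for exponential sequence of arrangements, arXiv:2601.12328.

\bibitem{CFWY} Y.~Chen, H.~Fu, S.~Wang, and J.~Yang, Level of regions for deformed braid arrangements, arXiv:2411.02971.

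\bibitem{CLW} Y.~Chen, A.~Li, and S.~Wang, Interval deformations of Coxeter arrangements, arXiv:2608.29203.

\bibitem{CWYZ} Y.~Chen, S.~Wang, J.~Yang, and C.~Zhao, Level decompositions for symmetric deformations of the braid arrangement, arXiv:2410.10198.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada, and J.~P. May, \emph{The Homology of Iterated Loop Spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Cor} B.~Coron, Matroids, Feynman categories, and Koszul duality, arXiv:2211.12370.

\bibitem{Ehr} R.~Ehrenborg, Counting faces in the extended Shi arrangement, \emph{Adv. in Appl. Math.} 109 (2019), 55--64.

\bibitem{EL} G.~Etienne and M.~Las Vergnas, External and internal elements of a matroid basis, \emph{Discrete Math.} 179 (1998), 111--119.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{IY} K.-K. Ito and M.~Yoshinaga, Semi-algebraic partition and basis of Borel--Moore homology of hyperplane arrangements, arXiv:1102.2039.

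\bibitem{Leh} G.~I. Lehrer, On the Poincar\'e series associated with Coxeter group actions on complements of hyperplanes, \emph{J. London Math. Soc.} (2) 36 (1987), 275--294.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{Pfi} A.~Pfister, Affine hyperplane arrangements at finite distance, arXiv:2602.00847.

\bibitem{PS} A.~Postnikov and R.~P. Stanley, Deformations of Coxeter hyperplane arrangements, \emph{J. Combin. Theory Ser. A} 91 (2000), 544--597.

\bibitem{Sal} M.~Salvetti, Topology of the complement of real hyperplanes in $\mathbb C^N$, \emph{Invent. Math.} 88 (1987), 603--618.

\bibitem{Sna} V.~P. Snaith, A stable decomposition of $\Omega^nS^nX$, \emph{J. London Math. Soc.} (2) 7 (1974), 577--583.

\bibitem{SSZ} F.~Southerland, L.~Southern, and S.~Zhou, Region level via centralization for hyperplane arrangements and beyond, arXiv:2511.09653.

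\bibitem{WW} M.~L. Wachs and J.~W. Walker, On geometric semilattices, \emph{Order} 2 (1986), 367--385.

\bibitem{Zas75} T.~Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, \emph{Mem. Amer. Math. Soc.} 154 (1975).

\bibitem{Zas03} T.~Zaslavsky, Faces of a hyperplane arrangement enumerated by ideal dimension, with application to plane, plaids, and Shi, \emph{Geom. Dedicata} 98 (2003), 63--80.

\bibitem{Zha} N.~Zhang, Characteristic polynomials of deformations of Coxeter arrangements via levels of regions, arXiv:2411.03756.

\bibitem{ZZ} G.~M. Ziegler and R.~T. \v Zivaljevi\'c, Homotopy types of subspace arrangements via diagrams of spaces, \emph{Math. Ann.} 295 (1993), 527--548.

\end{thebibliography}

\end{document}
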